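\documentclass{article}
\usepackage{amssymb,amsmath,a4wide}

\newcommand{\Gal}{\textnormal{Gal}}
\newcommand{\tors}{\textnormal{tors}}
\newcommand{\MT}{\textnormal{MT}}
\newcommand{\Bs}{\textnormal{Bs}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\overline{K}}
\newcommand{\h}{\widehat{h}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mP}{\mathcal{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\defi}{\medskip\refstepcounter{theo}\noindent\textbf{Definition \thetheo\ }}
\newcommand{\rem}{\medskip\refstepcounter{theo}\noindent\textbf{Remark \thetheo\ }}
\newcommand{\demo}{\noindent\textit{Proof}: }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{Bound on the points of small height in abelian varieties of CM type}
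\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Let $A$ be an abelian variety of CM type over a number field $K$. Ratazzi found the best exponent in the bound for the torsion of $A(F)$ by a power of $D=[F:K]$. We show that the same exponent bounds the number of all points of $A(F)$ of height at most $\exp(-c\sqrt{\log D}\log\log D)$. More precisely, over the fields of degree at most $D$, the largest number of such points is equal to the largest number of torsion points. We also find the exact exponent for the small points of infinite order. The proof rests on a Lehmer-type estimate in which the number of independent points may grow with $D$.

\medskip

\noindent\textit{classification:} 11G10, 11G15, 11G50, 14K22

\section{Introduction and results}

Consider an abelian variety $A$ of dimension $g\geq1$ over a number field $K$, with the N\'eron--Tate height $\h$ of a symmetric ample line bundle. The torsion points are the points of height zero. Bounding the torsion over a finite extension $F/K$ is therefore the case $t=0$ of the problem of bounding
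\[N(F,t)=\left|\{P\in A(F)\ |\ \h(P)\leq t\}\right|.\]
The classical polynomial bound for the torsion was in fact obtained in this stronger form, by Masser \cite{masser}. It has been made explicit by Gaudron and R\'emond \cite{gr}.

\begin{theo}\textnormal{\textbf{(Masser)}}\label{tmas} There is $C>0$ such that $N(F,1/CD)\leq C(D\log 2D)^g$ whenever $[F:K]\leq D$.
\end{theo}

The optimal exponent is now known for the torsion of a CM variety. The purpose of this article is to prove that it remains valid for points of positive height, in a range much wider than Masser's. Constants implied by $\ll$ depend on $A/K$ and $\h$, and on $\epsilon$ when this is indicated.

\defi Let $\gamma(A)$ be the infimum of the $x$ such that $|A(F)_{\tors}|\ll[F:K]^x$ for all finite $F/K$. For real $\theta$, let $\gamma(A,\theta)$ be the infimum of the $x$ such that $N(F,[F:K]^{-\theta})\ll_{\theta,x}[F:K]^x$ for all finite $F/K$.

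\defi Suppose that $A$ is isogenous over $\K$ to $\prod_{i=1}^sA_i^{m_i}$, with the $A_i$ simple and pairwise non-isogenous. Writing $\MT$ for the Mumford--Tate group, put
\[\alpha(A)=\max_{\emptyset\neq I\subset\{1,\dots,s\}}\frac{2\sum_{i\in I}m_i\dim A_i}{\dim\MT(\prod_{i\in I}A_i)},\qquad g_0=\min_i\dim A_i.\]

\begin{theo}\textnormal{\textbf{(Ratazzi; Le Fourn--Lombardo--Zywina)}}\label{trat} If $A$ is of CM type, then $\gamma(A)=\alpha(A)$.
\end{theo}

Ratazzi \cite{rat} determined $\gamma(A)$ when all the $m_i$ equal $1$, in terms of the characters of the torus $\MT(A)$. The formula above was conjectured for every $A$ by Hindry and Ratazzi \cite{hr}. It is proved in \cite{llz} for all $A$ satisfying the Mumford--Tate conjecture, in particular in the CM case. These proofs use the Galois action on the Tate modules and concern only torsion points. Our main result is the following.

\begin{theo}\label{thp} Let $A/K$ be of CM type. There is $c>0$ such that, with
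\[\eta(D)=\exp\left(-c\sqrt{\log D}\,\log\log D\right),\]
we have for every $D\geq16$
\[\max_{[F:K]\leq D}N(F,\eta(D))=\max_{[F:K]\leq D}|A(F)_{\tors}|.\]
In particular $N(F,\eta(D))\ll_\epsilon D^{\alpha(A)+\epsilon}$ for $[F:K]\leq D$ and $\epsilon>0$.
\end{theo}

The function $\eta$ decreases more slowly than any negative power of $D$. On the scale of powers, only the case $\theta=0$ is left undecided:

\begin{cor}\label{cor} Let $A/K$ be of CM type. Then $\gamma(A,\theta)=\alpha(A)$ for every $\theta>0$, and $\gamma(A,\theta)>\alpha(A)$ for every $\theta<0$.
\end{cor}

\rem If $A$ is simple with a non-degenerate CM type, then $\alpha(A)=2g/(g+1)$. In this case the exponent $g$ of Theorem \ref{tmas} is replaced by an exponent less than $2$, and the height $1/CD$ by $\eta(D)$.

\medskip

We can also count the points of infinite order separately.

\begin{theo}\label{th2} Let $A/K$ be of CM type, $D\geq16$, $[F:K]\leq D$ and $0<t\leq\eta(D)$. For every $\epsilon>0$,
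\[N(F,t)-N(F,0)\ll_\epsilon\left(D\,(t/\eta(D))^{g_0}\right)^{\alpha(A)+\epsilon}.\]
For fixed $0<\theta<1/g_0$ and $D\to\infty$ we have
\[\max_{[F:K]\leq D}\left(N(F,D^{-\theta})-N(F,0)\right)=D^{\alpha(A)(1-g_0\theta)+o(1)}.\]
\end{theo}

We use Theorem \ref{trat} to count the torsion. The new work consists in counting modulo torsion, for which we prove the next estimate. The field $K_0$ and the models of the $A_i$ are fixed in paragraph \ref{norm}. If $B_1,\dots,B_r$ are chosen among the $A_i$, points $P_j\in B_j(\K)$ are called \textit{independent} when $(P_1,\dots,P_r)$ lies in no proper algebraic subgroup of $\prod B_j$.

\begin{theo}\label{leh} There is $c_1>0$, independent of $r$, with the following property. Let $K_1/K_0$ be a finite abelian extension, $F/K_1$ a finite extension, and $P_j\in B_j(F)$, $1\leq j\leq r$, independent points. Put $n=\sum\dim B_j$. Let $\lambda\geq3$ be an integer which bounds $n$, $\log[F:K_1]$, and the number of rational primes above which $K_1/K_0$ ramifies. Then
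\[\prod_{j=1}^r\left(\lambda^{c_1n\log2n}\,\h(P_j)\right)^{\dim B_j}\geq\frac1{[F:K_1]}.\]
\end{theo}

For a fixed number of points, estimates of this kind are due to David and Hindry \cite{dh}, and over fields of torsion points to Ratazzi \cite{rat2} and Carrizosa \cite{car}. Such estimates would suffice in paragraph \ref{count} for heights below a fixed power $D^{-\theta}$. To reach $\eta(D)$ we need $n$ nearly as large as $\sqrt{\log D}$, so the dependence on $n$ is essential. The exponent of the logarithm in \cite{rat2} is more than exponential in $n$. For products of heights in $\mathbb{G}_m$, Amoroso and Viada \cite{av} have an exponent of order $n^4$, to be compared with $n^2\log 2n$ here.

The proof uses Dobrowolski's congruence \cite{dob}, with multiplicities as in Amoroso--David \cite{ad} and twisted by a Frobenius automorphism as in \cite{rat2}. Following \cite{av}, we express the outcome as an inequality between Hilbert functions. We add to this a reverse inequality, valid for many primes, and a descent in which the dimension gained doubles at each step.

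We have not been able to reach bounded height:

\medskip

\noindent\textbf{Question:} for $A/K$ of CM type and $\epsilon>0$, is there $t>0$ such that $N(F,t)\ll_\epsilon[F:K]^{\alpha(A)+\epsilon}$ for all finite $F/K$?

\medskip

\noindent Our argument needs primes exponentially large in the rank, which is the reason for the square root in $\eta(D)$.

\medskip

\noindent\textbf{Plan of the article:} paragraph \ref{rappels} fixes the notation and states the results that we quote. Paragraph \ref{hilb} contains the geometric lemmas. Theorem \ref{leh} is proved in paragraphs \ref{arith} and \ref{desc}. The counting theorems are deduced in paragraph \ref{count}.

\section{Reminders on CM varieties and on spaces of sections}\label{rappels}

\subsection{Normalisations and Frobenius isogenies}\label{norm}

From now on $A$ is of CM type. Fix a finite extension $K_0/K$ over which $A$ is isogenous to $\prod A_i^{m_i}$. Changing the $A_i$ by isogenies and enlarging $K_0$, we assume the following.
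\begin{enumerate}
\item $\O_i=\textnormal{End}_{\K}(A_i)$ is the ring of integers of a CM field, and its elements are defined over $K_0$.
\item $A_i$ extends to an abelian scheme over $\O_{K_0}$ (\textit{cf.} \cite{st}). The conormal module of its zero section is free, and we fix a basis of it.
\item $A_i$ carries a line bundle $L_i$ which is the fourth power of a symmetric ample one. Thus $L_i$ gives a projectively normal embedding. Heights on $A_i$ refer to $L_i$, and $N_0=\max h^0(L_i)$.
\end{enumerate}
The letter $C$ denotes positive constants depending only on these data and on $\h$.

For each prime $p$ totally split in $K_0$, fix a prime $\mathfrak p$ of $K_0$ above $p$. By the theory of Shimura and Taniyama (\textit{cf.} \cite[\S7]{st}), the Frobenius endomorphism of $A_i$ modulo $\mathfrak p$ is the reduction of some $\pi_p\in\O_i$ with $\pi_p\overline{\pi}_p=p$. If $L'$ is symmetric and ample, $\pi_p^*L'\otimes L'^{-p}$ is symmetric and algebraically trivial, so its square is trivial. Hence $\pi_p^*L_i\simeq L_i^p$.

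By \cite{st}, the field generated over $K_0$ by a finite subgroup $G$ of $A(\K)$ is abelian over $K_0$ and unramified outside $|G|$. By Ribet \cite{ribet}, each CM variety $A'/K_0$ satisfies
\begin{equation}\label{rib}
[K_0(A'[q^j]):K_0]\ll_{A'}q^{j\dim\MT(A')},
\end{equation}
uniformly in the prime $q$ and in $j\geq0$.

\subsection{Spaces of sections}

In paragraphs \ref{hilb} to \ref{desc} we work on a product $B=B_1\times\dots\times B_r$ of dimension $n$, where $B_j=A_{i(j)}$, with the line bundle
\[\L=L_{i(1)}^{\nu_1}\boxtimes\dots\boxtimes L_{i(r)}^{\nu_r}\qquad(\nu_j\geq1).\]
Let $\B$ be the abelian scheme extending $B$, and lift the chosen bases to formal parameters $z_1,\dots,z_n$ along its zero section. The isogeny $\pi_p$ acts diagonally and $\pi_p^*\L\simeq\L^p$. Every abelian subvariety $S$ of $B$ is the image of an endomorphism. It is therefore defined over $K_0$ and stable under the central element $\pi_p$, which has degree $p^{\dim S}$ on $S$.

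Extend $\L$ to $\B$, rigidified along the zero section, and give it the cubical metrics. The normalised Arakelov degree of $x^*\L$ is then $\h_\L(x)$. Give $H^0(\B,\L^k)$ the $L^2$ norms for the Haar probability measures.

\begin{theo}\textnormal{\textbf{(Bost \cite[\S4]{bost1}, \cite[\S4]{bost2})}}\label{bost} The hermitian bundle $H^0(\B,\L^k)$ is semistable, of normalised slope $-\frac12h_F(B)+\frac14\log\left(h^0(\L^k)/(2\pi)^n\right)$, where $h_F$ is the Faltings height.
\end{theo}

The height $h_F$ is additive in products. So every quotient of rank $\rho$, over any number field, has normalised degree at least $-Cn\rho$.

We also use Nadel's vanishing theorem \cite[9.4.15]{laz}, in the following form. Let $\mathfrak b\neq0$ be the base ideal of a family of sections of $\L^k$, and $\mathcal J=\mathcal J(\mathfrak b^n)$ the multiplier ideal. Then
\begin{equation}\label{nadel}
H^1(B,\L^{(n+1)k}\otimes\mathcal J)=0.
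\end{equation}
The ideals $\mathcal J$ and $\mathfrak b$ have the same zeros, because $\mathfrak b\subset\mathfrak m_x$ implies $\mathcal J\subset\mathcal J(\mathfrak m_x^n)=\mathfrak m_x$.

\section{Hilbert functions and degrees}\label{hilb}

Fix a finite extension $K_1/K_0$. A \textit{variety} is a closed subset of $B_{\K}$ which is defined and irreducible over $K_1$, and \textit{components} are taken over $K_1$. For an equidimensional closed set $Z$, let $\deg_kZ=k^{\dim Z}\deg_\L Z$.

For a closed set $X$, let $H(X,T;k)$ be the codimension in $H^0(\L^k)$ of the space of sections vanishing to order at least $T$ along $X$. Put $H(X;k)=H(X,1;k)$. These numbers do not decrease with $k$, as one sees on multiplying by a general section. Let $\Bs(X;k)$ be the set of common zeros of the sections of $\L^k$ which vanish on $X$. It decreases with $k$. If $X\subset Z\subset\Bs(X;k)$, the same sections of $\L^k$ vanish on $X$ and on $Z$.

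\begin{lemme}\label{fat} For $T\geq1$ we have $H(X,T;Tk)\leq T^{N_0n}H(X;k)$.
\end{lemme}
\demo Embed $B$ in a product of projective spaces by the $L_{i(j)}$. This uses at most $N_0n$ variables. Let $I$ be the multihomogeneous ideal of $X$, and $I_0$ its initial ideal for some monomial order. The forms in $I^T$ vanish to order $T$ along $X$. So $H(X,T;Tk)$ is at most the number of monomials of multidegree $(Tk\nu_j)$ outside $I_0^T$. Write such a monomial as $u^Tv$, with all exponents of $v$ less than $T$. Then $u\notin I_0$. There are at most $T^{N_0n}$ choices of $v$. Each determines the multidegree of $u$, which is at most $(k\nu_j)$, and so leaves at most $H(X;k)$ choices of $u$.\fin

The second part of the next lemma is a substitute for the estimate of Chardin and Philippon \cite{cp}.

\begin{lemme}\label{deg}
\textnormal{(i)} If $Z$ is equidimensional, then $H(Z;k)\leq(n+1)\deg_kZ$.

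\noindent\textnormal{(ii)} If $X$ is defined over $K_1$ and $Z$ is a union of components of $\Bs(X;k)$ of the same dimension, then $\deg_kZ\leq(n+1)^{N_0n}H(X;k)$.
\end{lemme}
\demo A geometrically irreducible projective variety of dimension $d$ and degree $\delta$ spans a linear space of dimension at most $\delta+d-1$. This gives (i).

For (ii), cut $Z$ by $\dim Z$ general sections of $\L^k$. We obtain $\deg_kZ$ distinct points, lying on no other component of $\Bs(X;k)$. They are isolated zeros of the base ideal of the family formed by these sections and those vanishing on $X$. By (\ref{nadel}) they impose independent conditions on $H^0(\L^{(n+1)k})$. Hence, by Lemma \ref{fat},
\[\deg_kZ\leq H(Z;(n+1)k)\leq(n+1)^{N_0n}H(Z;k)\leq(n+1)^{N_0n}H(X;k).\]
This proves (ii).\fin

We shall apply the following inequality many times in succession, so it matters that it loses no constant. The proof uses leading terms, as in the theory of Newton--Okounkov bodies \cite{kk}.

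\begin{lemme}\label{growth} If $Z$ is a variety of dimension $d$ and $a\geq1$ is an integer, then $H(Z;a(k+n))\geq a^dH(Z;k)$.
\end{lemme}
\demo Choose sections $s_0,\dots,s_d$ of $\L$ over $K_1$ such that the $u_i=s_i/s_0$ form a transcendence basis of $K_1(Z)$. The map $(u_1,\dots,u_d)$ is \'etale on a non-empty open subset of $Z$ where $s_0\neq0$, and the image of this subset contains a rational point. After subtracting constants, the $u_i$ are thus local parameters at a closed point of $Z$, with residue field $K_2$ say. The $K_1$-space $U_k$ of functions $s/s_0^k$ on $Z$, for $s\in H^0(\L^k)$ defined over $K_1$, has dimension $H(Z;k)$ and embeds in $K_2[[u_1,\dots,u_d]]$.

Call leading term of a series its lexicographically least term. Choose a basis $(f_i)$ of $U_k$, with leading exponents $b_i\in\Z^d$, in which elements with the same leading exponent have $K_1$-independent leading coefficients. For each exponent $b$ which occurs, choose one basis element $g_b$ with that exponent. The functions
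\[f_i\,g_{b_i}^{a-1}u^e,\qquad e\in\{0,\dots,a-1\}^d,\]
lie in $U_{a(k+n)}$. The leading exponent $ab_i+e$ determines $b_i$ and $e$, and the functions with a given leading exponent have independent leading coefficients. They are therefore linearly independent.\fin

The last lemma is a form of Dobrowolski's count of exceptional primes \cite{dob}.

\begin{lemme}\label{image} Let $Z\neq B$ be a variety with $\delta=\deg_1Z$, and let $S$ be the neutral component of the stabiliser of a geometric component of $Z$. For all split primes $p$, with at most $\log_2(\delta^{n+1}\deg_1B)$ exceptions,
\[\deg_1\pi_pZ=p^{\dim Z-\dim S}\deg_1Z.\]
\end{lemme}
\demo Let $Y$ be a geometric component and $G=\bigcap_{y\in Y}(Y-y)$ its stabiliser. The set $Y$ is cut out by sections of $\L^\delta$, so $G$ is an intersection of divisors numerically equivalent to $\L^\delta$. B\'ezout's theorem gives $[G:S]\leq\delta^n\deg_1B$. If $p\nmid[G:S]$, the map $Y\to\pi_pY$ has degree $|G\cap\ker\pi_p|=p^{\dim S}$. The formula then holds provided that $\pi_p$ does not identify two conjugates of $Y$.

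For a set $Q$ of primes, let $\Gamma_Q$ be the group of $\sigma\in\Gal(\K/K_1)$ such that $\sigma Y=Y+\xi$ for a torsion point $\xi$ whose order has its prime factors in $Q$. If $\xi,\xi'$ have coprime orders and $\xi-\xi'\in G$, then $\xi\in G$. So $\Gamma_Q\cap\Gamma_{\{p\}}=\Gamma_\emptyset$ for $p\notin Q$. If $\pi_p$ identifies two conjugates, then $\Gamma_{\{p\}}\neq\Gamma_\emptyset$, and adding $p$ to $Q$ strictly enlarges $\Gamma_Q$. As $\Gamma_\emptyset$ has index at most $\delta$, there are at most $\log_2\delta$ such primes.\fin

\section{Theorem \ref{leh}: two arithmetic inequalities}\label{arith}

\subsection{Reduction and parameters}

Replacing $\lambda$ by a fixed power of itself, we may assume that it exceeds any given constant $C$. We use this without further comment. Put
\[\Lambda=\lambda^{(5N_0+10)n},\qquad M=\Lambda^{15+26\lceil\log_2n\rceil}.\]
Since $n\leq\lambda$, we have $\log M\leq\lambda^2$.

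\begin{prop}\label{key} Let $K_1$ be as in Theorem \ref{leh}, and suppose that $n\leq\lambda$ and $\log\nu_j\leq\lambda$ for all $j$. If $P\in B(\K)$ lies in no proper algebraic subgroup and $\h_\L(P)\leq1/M$, then $[K_1(P):K_1]\geq h^0(\L)$.
\end{prop}

This implies Theorem \ref{leh}. Indeed, put $\Theta=\lambda^{c_1n\log2n}$ and suppose that the inequality of the theorem fails. It still fails, with the same $\Theta$, when we discard the points with $\Theta\h(P_j)>1$, and at least one point remains. For the remaining points take
\[\nu_j=\min\left([F:K_1],\ \lceil1/(\Theta\h(P_j))\rceil\right).\]
Then $h^0(\L)>\prod\nu_j^{\dim B_j}\geq[F:K_1]$. But $P=(P_j)$ satisfies $\h_\L(P)\leq2n/\Theta\leq1/M$ if $c_1$ is large, and this contradicts the proposition.

Until the end of paragraph \ref{desc} we keep the hypotheses of Proposition \ref{key}. For an abelian subvariety $S$, let $\Sigma=\Sigma_S$ be the union of the conjugates of $P+S$ over $K_1$. The conjugates of the points of $P+S_{\tors}$ form a dense subset $\Sigma^\circ$ of $\Sigma$, on which the height is at most $1/M$.

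\defi A prime $p$ is \textit{admissible} if it splits totally in $K_0$ and $\mathfrak p$ is unramified in $K_1$. We then put $\Sigma^{(p)}=\sigma^{-1}(\pi_p\Sigma)$, where $\sigma\in\Gal(\K/K_0)$ is any extension of the Frobenius element of $K_1/K_0$ at $\mathfrak p$. This is a variety, with the same Hilbert function as $\pi_p\Sigma$.

\subsection{A slope inequality}

Let $k\leq M$ and $E_0=H^0(B_{\K},\L^k)$. Suppose that $s\in E_0$ vanishes to order at least $j$ at $x$. After translation by $x$, its Taylor coefficients of order $j$ in $z_1,\dots,z_n$ are well-defined elements of $x^*\L^k$.

A \textit{chain} is a sequence of non-zero linear maps $\varphi_i:E_{i-1}\to x_i^*\L^k$, $1\leq i\leq\rho$, with $E_i=\ker\varphi_i$, such that:
\begin{itemize}
\item $k\h_\L(x_i)\leq1$;
\item every element of $E_{i-1}$ vanishes to order at least $j_i$ at $x_i$, and $\varphi_i$ is a Taylor coefficient of order $j_i$ at $x_i$.
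\end{itemize}
Let $\|\varphi_i\|_w$ be the operator norm on $E_{i-1}$ at a place $w$, with $|p|_w=1/p$ if $w|p$. At finite places it is at most $1$.

\begin{lemme}\label{slope} Suppose that $\prod_i\|\varphi_i\|_w\leq p^{-a_p}$ for all $p$ in a finite set $\mP$ of split primes and all $w|\mathfrak p$. Then
\[\sum_{p\in\mP}a_p\log p\leq\lambda^3\sum_{i=1}^\rho(n+j_i).\]
\end{lemme}
\demo Let $w$ be archimedean. On the universal cover centred at $x_i$, use the linear coordinates given by the chosen bases. A section $s$ is represented by a holomorphic function $\vartheta$ with $\|s\|=|\vartheta|e^{-\pi\mathcal R/2}$, where $\mathcal R$ is the Riemann form of $\L^k$. Let $\nu=\max\nu_j$. The polydisc of radius $\varrho=1/(C\sqrt{k\nu})$ injects into $B$, and $\mathcal R\leq n$ on it. The Haar measure is at least $C^{-n}$ times the Lebesgue measure. These constants are obtained factor by factor, so they do not depend on $r$.

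By orthogonality of the monomials on the polydisc, a coefficient of $\vartheta$ of order $j$ has modulus at most $(C/\varrho)^{n+j}\|s\|_{L^2}$. Therefore
\[\log\|\varphi_i\|_w\leq C(n+j_i)\log(2k\nu)\leq C(n+j_i)\lambda^2.\]
Work over a number field where all the data are defined, and let $d_w$ be the local degree divided by the global degree. By Theorem \ref{bost},
\[-Cn\rho\leq\widehat{\deg}(E_0/E_\rho)=\sum_i\Big(k\h_\L(x_i)+\sum_wd_w\log\|\varphi_i\|_w\Big).\]
The places above $\mathfrak p$ have total weight $1/[K_0:\Q]$, and the lemma follows.\fin

\subsection{The direct inequality}

The following congruence is the analogue of the one proved for tori in \cite{ad}. The field of definition of $x$ may be ramified.

\begin{lemme}\label{cong} Let $O'$ be the ring of integers of a finite unramified extension of $K_{0,\mathfrak p}=\Q_p$, and $\phi$ its Frobenius automorphism. If $s\in H^0(\B_{O'},\L^k)$ vanishes to order at least $T$ at $x\in B(\overline{\Q}_p)$, then $|s^\phi(\pi_px)|\leq p^{-T}$.
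\end{lemme}
\demo Let $O\supset O'$ be the ring of integers of a finite extension over which $x$ is defined. We can write $O=O'[\beta]=O'[u]/(f)$ with $f$ monic \cite[III, \S6]{serre}. Put
\[J=(f,z_1,\dots,z_n),\qquad R=O'[u,z_1,\dots,z_n]/J^T.\]
The ring $R$ is free over $O'$, and $R/J=O$. By smoothness, $x$ lifts to a point $\widetilde x\in\B(O'[u]/(f^T))$. Let $e(z)$ be the point of the formal group with parameters $z$, and put $\xi=\widetilde x+e(z)\in\B(R)$. Since $\xi\equiv x$ modulo $J$ and $J^TR=0$, the value $s(\xi)$ vanishes over $R[1/p]$. Hence it vanishes over $R$.

We have $f^\phi(\beta^p)\equiv f(\beta)^p=0$ modulo $p$. So each $b\in(pO)^n$ gives a homomorphism $\psi_b:R\to O/p^T$ which acts as $\phi$ on $O'$ and sends $u$ to $\beta^p$ and $z$ to $b$. Modulo $p$, it is the projection $R\to O/p$ followed by the $p$-th power. Thus $\psi_b(\widetilde x)$, which does not depend on $b$, is congruent to $\pi_px$ modulo $p$. The kernel of $\B(O/p^T)\to\B(O/p)$ consists of the points $e(b)$. We can therefore choose $b$ with $\psi_b(\xi)=\pi_px$ in $\B(O/p^T)$. Applying $\psi_b$ to $s(\xi)=0$ gives the result.\fin

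\begin{prop}\label{direct} Let $\mP$ be a finite non-empty set of admissible primes with $pk\leq M$ for all $p\in\mP$, and let $W=\bigcup_{p\in\mP}\Sigma^{(p)}$. Then $H(W;k)\leq\Lambda H(\Sigma;k)$.
\end{prop}
\demo Take $T=\lambda^5$. We build a chain in two stages. First, for $j=0,\dots,T-1$ in turn, add Taylor coefficients of order $j$ at points of $\Sigma^\circ$ until the remaining sections vanish to order $j+1$ along $\Sigma$. By Lemma \ref{fat} the number of maps used is
\[\rho_1=H(\Sigma,T;k)\leq\lambda^{5N_0n}H(\Sigma;k).\]
Then add $\rho_2$ evaluations at points of the dense subsets $\sigma^{-1}(\pi_p\Sigma^\circ)$ of the $\Sigma^{(p)}$, until the remaining sections vanish on $W$. These points have height at most $p/M\leq1/k$. We have $H(W;k)\leq\rho_1+\rho_2$.

Consider an evaluation of the second stage, attached to $p$, and a place $w|\mathfrak p$. As $K_1/K_0$ is abelian, we may choose $\sigma$ in the decomposition group of $w$. The space $E_{\rho_1}$ is defined over $K_1$, so its $w$-integral elements are generated by $w$-integral sections defined over $K_1$. By Lemma \ref{cong}, the evaluation has norm at most $p^{-T}$ at $w$. Lemma \ref{slope} now gives
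\[\rho_2T\log2\leq\lambda^3\left(\rho_1(n+T)+\rho_2n\right).\]
Hence $\rho_2\leq4\lambda^3\rho_1$, and the proposition follows.\fin

\subsection{The reverse inequality}

Here we use the fact that $\ker\pi_p$ becomes infinitesimal modulo $\mathfrak p$. The same phenomenon underlies Galateau's work on the effective Bogomolov problem \cite{gal}.

\begin{prop}\label{reverse} Let $y\geq\lambda^{12}$ be an integer with $2yk\leq M$. At least $y/\lambda^3$ admissible primes $p\in[y,2y]$ satisfy
\[H(\pi_p\Sigma;k)\geq\Lambda^{-1}H(\Sigma;k).\]
\end{prop}
\demo Choose a set $X\subset\Sigma^\circ$ of $H(\Sigma;k)$ points imposing independent conditions on $H^0(\L^k)$. For $x\in X$, let $s_x$ be a section which vanishes on $X\setminus\{x\}$ but not at $x$. Put $T=\lfloor y/\lambda^5\rfloor$. The products $s_x^T\cdot H^0(\L^{Tk})$ show that the jets of order less than $T$ at the points of $X$ are independent on $H^0(\L^{2Tk})$. Listed by increasing order, their coefficients form a chain of length
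\[\rho=\binom{T+n-1}{n}H(\Sigma;k).\]

Let $p\in[y,2y]$ be split, let $w|\mathfrak p$, and put $\rho_p=H(X+\ker\pi_p;2Tk)$. Using integral trivialisations, extend the Taylor coefficients $\varphi_i$ to $w$-integral forms on all of $H^0(\L^{2Tk})$. An integral section vanishing at the points of $X+\ker\pi_p$ vanishes on each finite flat scheme $x+\ker\pi_p$. Modulo $p$, the scheme $\ker\pi_p$ is defined by $z_1^p=\dots=z_n^p=0$. Since $T\leq p$, all the $\varphi_i$ vanish modulo $p$ on such a section. These sections form a direct summand of corank $\rho_p$ in the lattice of integral sections.

Choose integral $s_i\in E_{i-1}$ with $|\varphi_i(s_i)|_w=\|\varphi_i\|_w$. The matrix $(\varphi_i(s_j))$ is triangular, and it is congruent modulo $p$ to an integral matrix of rank at most $\rho_p$. Taking its determinant gives
\[\prod_i\|\varphi_i\|_w\leq p^{-(\rho-\rho_p)}.\]
By Lemma \ref{slope}, the number of these primes with $\rho_p\leq\rho/2$ is at most
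\[\frac{2\lambda^3(n+T)}{\log y}\leq\frac{4y}{\lambda^2\log y}.\]
The interval contains at least $y/(C\log y)$ split primes, of which at most $\lambda$ are not admissible. So at least $y/(\lambda\log y)\geq y/\lambda^3$ admissible primes have $\rho_p>\rho/2$.

For such a prime, let $Y$ be a component of $\Bs(\pi_p\Sigma;k)$ containing $\pi_p\Sigma$. Since $2T\leq p$, Lemma \ref{deg} gives
\[\frac{T^n}{2\,n!}H(\Sigma;k)\leq H(\pi_p^{-1}Y;pk)\leq(n+1)p^n\deg_kY\leq(n+1)^{N_0n+1}p^nH(\pi_p\Sigma;k).\]
We conclude by using $p/T\leq4\lambda^5$ and $n\leq\lambda$.\fin

\section{Theorem \ref{leh}: the descent}\label{desc}

\defi An \textit{envelope of level $k$} of a variety $X$ is a component of $\Bs(X;k)$ which contains $X$.

\medskip

By Lemma \ref{deg}, such an envelope $Z$ satisfies
\begin{equation}\label{env}
\deg_kZ\leq\Lambda H(X;k),\qquad H(X;k')\leq\Lambda\deg_{k'}Z\quad\textnormal{for all }k'\geq1.
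\end{equation}
If $Z'$ is an envelope of $X$ of level $k'$, it follows that
\[(k'/k)^{\dim Z'}\leq\Lambda^2\frac{H(X;k')}{H(X;k)}\leq\Lambda^4(k'/k)^{\dim Z}.\]
Therefore
\begin{equation}\label{comp}
k'>\Lambda^4k\quad\Longrightarrow\quad\dim Z'\leq\dim Z.
\end{equation}

Let $\mathcal H(e,m)$ be the following assertion: \textit{for every abelian subvariety $S$ and every $k\leq m$, each envelope $Z\neq B$ of level $k$ of $\Sigma_S$ has $\dim Z\geq\dim S+e$.}

\begin{lemme}\label{start} The assertion $\mathcal H(1,M/\Lambda^{15})$ holds.
\end{lemme}
\demo Otherwise some $\Sigma=\Sigma_S\neq B$ is its own envelope at a level $k\leq M/\Lambda^{15}$. Put $d=\dim S$, $H=H(\Sigma;k)$ and $k'=\Lambda^7k$. Proposition \ref{reverse} with $y=\Lambda^7$ gives a set $\mP$ of more than $\Lambda^6$ primes. Let $W=\bigcup_{p\in\mP}\Sigma^{(p)}$. By Proposition \ref{direct} and (\ref{env}),
\[H(W;k')\leq\Lambda^2\deg_{k'}\Sigma\leq\Lambda^{3+7d}H.\]
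By Lemma \ref{deg}, any equidimensional union $Y$ of components of $\Bs(W;k')$ thus has
\[\deg_{k'}Y\leq\Lambda^{4+7d}H.\]
On the other hand, a variety $Y$ containing some $\Sigma^{(p)}$ has $\deg_kY\geq\Lambda^{-1}H(\pi_p\Sigma;k)\geq\Lambda^{-2}H$, that is,
\[\deg_{k'}Y\geq\Lambda^{-2+7\dim Y}H.\]
A component of $\Bs(W;k')$ containing $\Sigma^{(p)}$ therefore has dimension $d$. So each $\Sigma^{(p)}$ is itself a component.

These components are distinct. Indeed, $P$ has infinite order modulo $S$, so the infimum of $\h_\L$ on $\Sigma$ is positive, and the infimum on $\Sigma^{(p)}$ is $p$ times as large. Summing their degrees gives $|\mP|\leq\Lambda^6$, a contradiction.\fin

\begin{lemme}\label{double} If $1\leq e\leq n$ and $m\leq M$, then $\mathcal H(e,m)$ implies $\mathcal H(2e,m/\Lambda^{26})$.
\end{lemme}
\demo Suppose that $\Sigma=\Sigma_S$ has an envelope $Z\neq B$ of level $k\leq m/\Lambda^{26}$ with $\dim Z<\dim S+2e$. We shall find a prime $p$ for which the Hilbert function of $\pi_p\Sigma$ grows faster than paragraph \ref{arith} allows. Put
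\[y=\lceil\Lambda^{4/e}\rceil,\quad a=2y,\quad J=4e,\quad k_0=\Lambda^5k,\quad k_{i+1}=a(k_i+n).\]
Then $y\geq\lambda^{12}$ and $k_{J+1}\leq(2a)^{5e}k_0\leq\Lambda^{26}k\leq m$.

\medskip

\noindent\textit{Choice of the envelopes.} Starting from the highest level, choose envelopes
\[Z_{J+1}\subset Z_J\subset\dots\subset Z_0\]
of $\Sigma$, with $Z_i$ of level $k_i$, and put $d_i=\dim Z_i$. By (\ref{comp}), $d_i\leq\dim Z$, so $Z_i\neq B$. By $\mathcal H(e,m)$, $d_i\geq\dim S+e$. Hence
\begin{equation}\label{spread}
0\leq d_0-d_{J+1}<e.
\end{equation}
Let $S_i$ be the connected stabiliser of a geometric component of $Z_i$. It is defined over $K_0$, so it stabilises every component, and $\Sigma\subset\Sigma_{S+S_i}\subset Z_i$. Thus $Z_i$ is also an envelope of $\Sigma_{S+S_i}$ of level $k_i$. Applying $\mathcal H(e,m)$ again gives $d_i\geq\dim S_i+e$.

\medskip

\noindent\textit{Choice of the prime.} We have $\log\deg_1B\leq2\lambda^2$, and $\deg_1Z_i\leq k_i^n\deg_1B$ by B\'ezout's theorem. So Lemma \ref{image} has at most $\lambda^5$ exceptions for each $Z_i$. Since $(J+2)\lambda^5<y/\lambda^3$, Proposition \ref{reverse} provides an admissible prime $p\in[y,2y]$ such that $\Sigma'=\pi_p\Sigma$ satisfies
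\begin{equation}\label{choice}
H(\Sigma';k_0)\geq\Lambda^{-1}H(\Sigma;k_0),\qquad\deg_1\pi_pZ_i\geq p^e\deg_1Z_i\geq\Lambda^4\deg_1Z_i\quad\textnormal{for all }i.
\end{equation}
Proposition \ref{direct} gives $H(\Sigma';k_i)\leq\Lambda H(\Sigma;k_i)$ for $i\leq J$.

\medskip

\noindent\textit{Lower bound for the growth.} Let $1\leq i\leq J$. If a section $s$ of $\L^{k_i}$ vanishes on $\Sigma'$, then $\pi_p^*s$ vanishes on $\Sigma$. Since $pk_i\leq k_{i+1}$, it vanishes on $Z_{i+1}$. Hence $\pi_pZ_{i+1}$ is contained in an envelope $Y_i$ of $\Sigma'$ of level $k_i$. By (\ref{env}),
\[\deg_{k_i}Y_i\leq\Lambda H(\Sigma';k_i)\leq\Lambda^2H(\Sigma;k_i)\leq\Lambda^3\deg_{k_i}Z_{i+1}.\]
In view of (\ref{choice}), $Y_i\neq\pi_pZ_{i+1}$, so $\dim Y_i\geq d_{i+1}+1$. Lemma \ref{growth} gives
\[H(\Sigma';k_i)=H(Y_i;k_i)\geq a^{d_{i+1}+1}H(Y_i;k_{i-1})\geq a^{d_{i+1}+1}H(\Sigma';k_{i-1}).\]
Multiplying these inequalities, we get
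\begin{equation}\label{low}
\frac{H(\Sigma';k_J)}{H(\Sigma';k_0)}\geq a^{J+d_2+\dots+d_{J+1}}.
\end{equation}

\medskip

\noindent\textit{Upper bound for the growth.} The variety $Z_{i+1}$ is a component of $Z_i\cap\Bs(\Sigma;k_{i+1})$. By B\'ezout's theorem,
\[\deg_{k_{i+1}}Z_{i+1}\leq\deg_{k_{i+1}}Z_i=a^{d_i}(1+n/k_i)^{d_i}\deg_{k_i}Z_i.\]
The product of the factors $(1+n/k_i)^{d_i}$ for $i<J$ is at most $\exp(n^2J/k_0)\leq\Lambda$. Therefore
\begin{equation}\label{up}
\frac{H(\Sigma';k_J)}{H(\Sigma';k_0)}\leq\Lambda^2\frac{H(\Sigma;k_J)}{H(\Sigma;k_0)}\leq\Lambda^4\frac{\deg_{k_J}Z_J}{\deg_{k_0}Z_0}\leq\Lambda^5a^{d_0+\dots+d_{J-1}}.
\end{equation}
Together, (\ref{spread}), (\ref{low}) and (\ref{up}) give $a^{J-2e}\leq\Lambda^5$. But $a^{J-2e}=a^{2e}\geq\Lambda^8$, a contradiction.\fin

\noindent\textbf{Proof of Proposition \ref{key}.} Start from Lemma \ref{start} and apply Lemma \ref{double} $\lceil\log_2n\rceil$ times. By the choice of $M$ we obtain $\mathcal H(n,1)$. For $S=0$, this says that $B$ is the only envelope of level $1$ of the set of conjugates of $P$. So no non-zero section of $\L$ vanishes at all these conjugates, and their number is at least $h^0(\L)$. This completes the proof of Theorem \ref{leh}.\fin

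\section{Theorems \ref{thp} and \ref{th2}: counting the points}\label{count}

Write $\alpha=\alpha(A)$. The group $\MT(A_i)$ is a torus of dimension at most $2\dim A_i$, so $m_i\leq\alpha$ for all $i$.

\subsection{Counting modulo torsion}

\begin{lemme}\label{latt} Let $F_0/K_0$ be finite and $t>0$. There are independent points $P_1,\dots,P_r\in A_i(F_0)$, with $r\geq0$ and $\h(P_j)\leq t$, such that $A_i(F_0)$ modulo torsion has at most
\[\prod_{j=1}^r\left(9t/\h(P_j)\right)^{\dim A_i}\]
elements of height at most $t$.
\end{lemme}
\demo Work in the Euclidean space $A_i(F_0)\otimes\mathbb R$. Let $V_j$ be the real span of $\O_iP_1+\dots+\O_iP_j$, with $V_0=0$. Choose $P_j$ of least height $h_j$ outside $V_{j-1}$, for as long as $h_j\leq t$. These points are independent, the $h_j$ do not decrease, and $V_r$ contains all the points to be counted.

For $x\in V_r$, write $x=\sum x_j$ with $x_j\in V_j\cap V_{j-1}^\perp$, a space of dimension $2\dim A_i$. Put $q(x)=\sum\h(x_j)/h_j$. A lattice point $x\in V_j\setminus V_{j-1}$ has $q(x)\geq\h(x)/h_j\geq1$. So the open $q$-balls of radius $1/2$ around the lattice points are disjoint. As $\h\leq tq$, those centred at points of height at most $t$ lie in the ball $\h\leq9t/4$. Comparing volumes gives the bound.\fin

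For $D\geq16$ and a large constant $c_2$, put
\[R=\exp\left(c_2\sqrt{\log D}\,\log\log D\right).\]
The constant $c$ defining $\eta=\eta(D)$ is then taken large compared with $c_2$.

\begin{prop}\label{modtors} Let $[F:K]\leq D$ and $0<t\leq\eta$. Suppose that $A(F)$ contains a point of infinite order and of height at most $t$. Put
\[K'=K(A(F)_{\tors}),\qquad u=\frac{[F:K']}R\left(\frac t\eta\right)^{g_0}.\]
Then $u\geq1$ and $N(F,t)\leq|A(F)_{\tors}|\,u^\alpha$.
\end{prop}
\demo Let $F_0=FK_0$ and $K_1=K'K_0$, so that $[F_0:K_1]\leq[F:K']$. The fixed isogeny embeds $A(F)$ modulo torsion in $\prod A_i(F_0)^{m_i}$ modulo torsion. A point of height at most $t$ has coordinates of height at most $t'=Ct$. We choose $c$ so that $9C\eta\leq R^{-2}$. Let $N_i$ be the number of classes of height at most $t'$ in $A_i(F_0)$ modulo torsion. Then
\[N(F,t)\leq|A(F)_{\tors}|\prod_iN_i^{m_i}\leq|A(F)_{\tors}|\Big(\prod_iN_i\Big)^\alpha.\]
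It remains to show that $\prod N_i\leq u$.

Apply Lemma \ref{latt} to each $A_i$. We get independent points $P_j\in B_j(F_0)$ of height at most $t'$, with
\[\prod_iN_i\leq\prod_j\left(9t'/\h(P_j)\right)^{\dim B_j}.\]
By hypothesis there is at least one such point, so $n=\sum\dim B_j\geq g_0$.

The extension $K_1/K_0$ is abelian. It ramifies above at most $\log_2|A(F)_{\tors}|\ll\log D$ primes, by Theorem \ref{trat}. Put $\tau=\sqrt{\log D}/\log\log D$. Theorem \ref{leh} applies, with $\lambda\ll\log D$, to any subfamily of the $P_j$ of total dimension $n'\leq\tau+g$. For $c_2$ large we have $\lambda^{c_1n'\log2n'}\leq R$, so such a subfamily satisfies
\begin{equation}\label{sub}
\prod\left(R\,\h(P_j)\right)^{\dim B_j}\geq\frac1{[F:K']}.
\end{equation}
If $n>\tau$, we can choose it with $\tau<n'\leq\tau+g$. As $t'\leq R^{-2}$, the left side of (\ref{sub}) is then less than $R^{-\tau}\leq1/D$, which is impossible. So $n\leq\tau$, and (\ref{sub}) holds for the whole family. Since $9Rt'\leq t/(R\eta)\leq1$, we obtain
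\[\prod_iN_i\leq[F:K'](9Rt')^n\leq[F:K']\left(\frac t{R\eta}\right)^{g_0}\leq u.\]
In particular $u\geq1$.\fin

\subsection{End of the proofs}

Fix an abelian subvariety $A'$ of $A_{K_0}$ which realises the maximum defining $\alpha$. With $d=\dim\MT(A')$, we have $|A'[q^j]|=q^{jd\alpha}$.

\medskip

\noindent\textbf{Proof of Theorem \ref{thp}.} Let $[F:K]\leq D$. It suffices to find $F'$ with $[F':K]\leq D$ and $|A(F')_{\tors}|\geq N(F,\eta)$. If every point counted by $N(F,\eta)$ is torsion, take $F'=F$. Otherwise apply Proposition \ref{modtors} with $t=\eta$, so that $u=[F:K']/R$.

Let $q$ be the least prime not dividing $|A(F)_{\tors}|$. Then $q\ll\log D$ by Chebyshev's estimate. Let $j\geq0$ be minimal with $q^{jd}\geq u$, and put $F'=K'K_0(A'[q^j])$. By (\ref{rib}),
\[[F':K]\leq C[K':K]\,q^du\leq Cq^dD/R\leq D,\]
provided that $c_2$ is large. Moreover
\[|A(F')_{\tors}|\geq|A(F)_{\tors}|\,q^{jd\alpha}\geq|A(F)_{\tors}|\,u^\alpha\geq N(F,\eta).\]
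This proves the equality. The last assertion of the theorem follows from Theorem \ref{trat}.\fin

\noindent\textbf{Proof of Theorem \ref{th2}.} For the upper bound we may assume that $N(F,t)>N(F,0)$. We have $A(F)_{\tors}=A(K')_{\tors}$ and $u\geq1$. So Proposition \ref{modtors} and Theorem \ref{trat} give
\[N(F,t)\ll_\epsilon\left([K':K]\,u\right)^{\alpha+\epsilon}\leq\left(D\,(t/\eta)^{g_0}\right)^{\alpha+\epsilon}.\]
Since $\eta=D^{-o(1)}$, this also gives the upper bound in the second assertion.

For the lower bound, fix an algebraic point $Q$ of infinite order on an abelian subvariety of dimension $g_0$. Let $b=\lceil(\h(Q)D^\theta)^{1/2}\rceil$, and choose $Q'$ on that subvariety with $bQ'=Q$. Then $0<\h(Q')\leq D^{-\theta}$ and $[K_0(Q'):K]\ll b^{2g_0}\ll D^{g_0\theta}$. For large $D$, by (\ref{rib}), we can choose $j$ with $2^{jd}\gg D^{1-g_0\theta}$ such that $F=K_0(Q',A'[2^j])$ has degree at most $D$ over $K$. The set $Q'+A'[2^j]$ then provides $\gg D^{\alpha(1-g_0\theta)}$ points of $A(F)$ of infinite order and of height at most $D^{-\theta}$.\fin

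\noindent\textbf{Proof of Corollary \ref{cor}.} Let $\theta>0$. Clearly $\gamma(A,\theta)\geq\gamma(A)=\alpha$. The opposite inequality follows from Theorem \ref{thp} for fields of large degree, and from Northcott's theorem for fields of bounded degree.

Let $\theta<0$. Take $Q$ as above, $F=K_0(Q,A'[2^j])$ and $D=[F:K]$. Then $D\ll2^{jd}$, and $D$ tends to infinity with $j$. The multiples of $Q$, translated by $A'[2^j]$, give $N(F,D^{-\theta})\gg D^{\alpha+|\theta|/2}$.\fin

\begin{thebibliography}{99}

\bibitem{ad} F.~Amoroso and S.~David. Le probl\`eme de Lehmer en dimension sup\'erieure. {\em J. Reine Angew. Math.}, 513:145--179, 1999.

\bibitem{av} F.~Amoroso and E.~Viada. Small points on rational subvarieties of tori. {\em Comment. Math. Helv.}, 87:355--383, 2012.

\bibitem{bost1} J.-B. Bost. P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres. S\'eminaire Bourbaki, exp. 795. {\em Ast\'erisque}, 237:115--161, 1996.

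\bibitem{bost2} J.-B. Bost. Intrinsic heights of stable varieties and abelian varieties. {\em Duke Math. J.}, 82:21--70, 1996.

\bibitem{car} M.~Carrizosa. Petits points et multiplication complexe. {\em Int. Math. Res. Not.}, no.~16:3016--3097, 2009.

\bibitem{cp} M.~Chardin and P.~Philippon. R\'egularit\'e et interpolation. {\em J. Algebraic Geom.}, 8:471--481, 1999.

\bibitem{dh} S.~David and M.~Hindry. Minoration de la hauteur de N\'eron--Tate sur les vari\'et\'es ab\'eliennes de type C.M. {\em J. Reine Angew. Math.}, 529:1--74, 2000.

\bibitem{dob} E.~Dobrowolski. On a question of Lehmer and the number of irreducible factors of a polynomial. {\em Acta Arith.}, 34:391--401, 1979.

\bibitem{gal} A.~Galateau. Le probl\`eme de Bogomolov effectif sur les vari\'et\'es ab\'eliennes. {\em Algebra Number Theory}, 4:547--598, 2010.

\bibitem{gr} \'E.~Gaudron and G.~R\'emond. Nombre de petits points sur une vari\'et\'e ab\'elienne. {\em J. Inst. Math. Jussieu}, 2025.

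\bibitem{hr} M.~Hindry and N.~Ratazzi. Points de torsion sur les vari\'et\'es ab\'eliennes de type GSp. {\em J. Inst. Math. Jussieu}, 11:27--65, 2012.

\bibitem{kk} K.~Kaveh and A.~G. Khovanskii. Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory. {\em Ann. of Math.}, 176:925--978, 2012.

\bibitem{laz} R.~Lazarsfeld. {\em Positivity in Algebraic Geometry II}. Springer, 2004.

\bibitem{llz} S.~Le Fourn, D.~Lombardo and D.~Zywina. Torsion bounds for a fixed abelian variety and varying number field. arXiv:2208.02345.

\bibitem{masser} D.~Masser. Letter to D.~Bertrand, November 1986.

\bibitem{rat} N.~Ratazzi. Borne sur la torsion dans les vari\'et\'es ab\'eliennes de type CM. {\em Ann. Sci. \'Ecole Norm. Sup.}, 40:951--983, 2007.

\bibitem{rat2} N.~Ratazzi. Intersection de courbes et de sous-groupes et probl\`emes de minoration de hauteur dans les vari\'et\'es ab\'eliennes C.M. {\em Ann. Inst. Fourier}, 58:1575--1633, 2008.

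\bibitem{ribet} K.~A. Ribet. Division fields of abelian varieties with complex multiplication. {\em M\'em. Soc. Math. France}, 2:75--94, 1980.

\bibitem{serre} J.-P. Serre. {\em Local Fields}. Springer, 1979.

\bibitem{st} J.-P. Serre and J.~Tate. Good reduction of abelian varieties. {\em Ann. of Math.}, 88:492--517, 1968.

\end{thebibliography}
\end{document}
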